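\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{An Exponential Entanglement Hierarchy for Gate-Based Quantum Genetic Algorithms in Real-Valued Global Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of gate-based Quantum Genetic Algorithms (QGAs) suggest that superposition, and entanglement between pairs of individuals, speed up real-valued global optimization. We prove that both advantages can be exponential when the objective function is evaluated inside the circuits, and that they are the first two steps of an infinite hierarchy. For all $k\ge0$ and $\ell\ge1$ we construct smooth multimodal functions that a QGA with clusters of $k+1$ entangled individuals minimizes with $O((k+1)\ell)$ evaluations. Every algorithm whose freshly prepared individuals are entangled in clusters of at most $k$, where $k=0$ means no superposition, needs $\Omega(2^\ell)$ evaluations. This matches classical exhaustive search. The lower bound allows unlimited quantum memory, joint measurements and classical feedback, and it persists for larger clusters that are only weakly entangled. It also covers every QGA that evaluates the objective classically after sampling its circuits, so evaluation inside the circuits is necessary for these speedups.
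\end{abstract}

\section{Introduction}\label{sec:intro}

Finding the global minimum of a multimodal real function is a basic task in scientific computing. When the function is available only through its values, population methods such as genetic algorithms~\cite{Goldberg} are a common choice, and their cost is measured by the number of fitness evaluations.

Quantum versions of these methods are mostly assessed numerically~\cite{Ibarrondo,Sarracino,Farooq}. The rigorous runtime analysis of Johannsen, Kurur and Lengler~\cite{JKL} uses Grover search on a single parent and gives at most quadratic gains. Souza, Dardenne and Portugal~\cite{SDP} introduced a gate-based QGA whose individuals are quantum circuits. In simulations on two-variable benchmarks they observed that Hadamard gates improve convergence, and that entangling the individuals in pairs improves it further. They proposed entanglement among more than two individuals as a direction for future work.

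In this work we prove exponential versions of both observations and show that every further entangled individual brings another exponential gain. For each $k$ we give functions on which clusters of $k+1$ individuals need $O((k+1)\ell)$ evaluations, while the optimal cost with clusters of at most $k$ is $\Theta(2^\ell)$, the same as classically. The comparison is against all algorithms with smaller clusters, whatever their genetic operators. We also determine, up to a constant factor, how many Bell pairs two individuals must share.

We change the model of~\cite{SDP} in one essential way: the objective function acts as a gate on each individual before measurement. Our lower bound shows that the speedups are impossible without this change. We also use our own selection and crossover rules. The test functions are built for the purpose, like the royal road functions used to prove that crossover helps~\cite{JW}. We claim no speedup on standard benchmarks and report no simulations.

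The upper bound combines known ideas: Simon's algorithm~\cite{Simon}, in a form that tolerates extra collisions~\cite{KLLN}, and the addition of phases on a shared entangled state. The latter underlies separations in communication complexity~\cite{GKRW,CBW}, where each sender sees only its own input and receives no feedback. The case $k=0$ is essentially Simon's separation, and (sub)exponential quantum speedups for continuous optimization are already known~\cite{LWWZ}.

Our main contribution is the lower bound for $k\ge1$. The closest earlier result is due to Sun and Zheng~\cite{SZ}. They hid Simon's problem behind parities of logarithmic length and proved that it is then hard for algorithms that measure after every query. Hasegawa and Le Gall~\cite{HL} separated $d$ from $d+1$ successive rounds of coherent queries; see~\cite{AGK} for the current state of such hybrid models. Hierarchies are also known for the number of copies of a state that are measured jointly~\cite{CCHL,YLD,NTGK}. All these results restrict quantum memory or joint measurement. We restrict neither, and limit only the states that are submitted for evaluation. The proof uses the Fourier view of a random oracle from Zhandry's recording method~\cite{Zhandry}, adapted to hybrid algorithms in~\cite{HLS}, together with a potential function that compares the query weights of different locations.

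Section~\ref{sec:model} describes the model and the algorithm. Section~\ref{sec:results} states the hierarchy, derives the effects of superposition and entanglement, and gives the proofs. Section~\ref{sec:conc} lists open questions.

\section{Quantum Genetic Algorithm Model}\label{sec:model}

\subsection{Real Variable Encoding}

We minimize a function $f$ of $m$ real variables and use $n$ qubits per variable. After rescaling, the domain is $\Omega=[0,2^n-1]^m$, and the binary encoding of~\cite{SDP} identifies the strings in $\{0,1\}^{mn}$ with the integer grid $\Gamma\subset\Omega$.

Fix integers $k\ge0$ and $\ell\ge1$, put $r=7\ell+1$, and assume
\[
mn\ \ge\ r+\lceil\log_2(k+2)\rceil .
\]
Any number of variables is allowed, including $m=2$. For $i\in\{0,\dots,k+1\}$ and $x\in\{0,1\}^r$, let $c(i,x)$ be the grid point whose string consists of $i$ in binary, then $x$, then zeros. We call $i$ its \emph{niche} and $x$ its \emph{address}.

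\subsection{Quantum Individuals and Fitness Evaluation}\label{sec:eval}

An individual is a circuit acting on a position register. The basis states of this register are points of a finite subset of $\Omega$, which contains $\Gamma$ and may be arbitrarily fine. An algorithm keeps a classical \emph{history} $\tau$ and a quantum \emph{archive} of unlimited size. It works in rounds of four steps.
\begin{enumerate}
\item It applies any quantum operation to the archive, possibly with a measurement, and appends the outcome to $\tau$.
\item It prepares a \emph{batch} of $P_\tau$ new individuals, with ancillas, in a pure state $\psi_\tau$ determined by $\tau$.
\item It applies a fitness gate
\begin{equation}\label{eq:gate}
\sum_{z}\ket{z}\bra{z}\otimes V_\tau\bigl(z,f(z_1),\dots,f(z_{P_\tau})\bigr).
\end{equation}
Here $z=(z_1,\dots,z_{P_\tau})$ lists the positions, and $V_\tau$ is any unitary on the ancillas of the batch, possibly just a phase.
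\item It moves the batch to the archive.
\end{enumerate}
At the end it measures the archive and outputs a point of $\Omega$. It \emph{uses $N$ evaluations} if the batch sizes sum to at most $N$ along every history. Mixed states are covered by recording random choices in $\tau$. Independent clusters with separate fitness gates can be treated as separate batches.

Individuals are prepared afresh, as in~\cite{SDP}, where each circuit is rerun from its initial state. Without this rule one register could pass coherently through several evaluations and imitate a cluster.

\subsection{Entanglement Depth and Extent}

For $k\ge1$, a batch is \emph{$k$-producible}~\cite{GTB} if its individuals and ancillas can be divided into groups, each with at most $k$ individuals, so that its state is a product over the groups. Ancillas are included because they could otherwise carry the entanglement. A batch is \emph{$0$-producible} if every individual is in a basis state. A $k$-producible batch is also $(k+1)$-producible.

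To cover weak entanglement, we say that a batch has \emph{$k$-extent at most $\Lambda$} if
\[
\psi_\tau=\sum_j \gamma_j\,\phi_j,\qquad \sum_j|\gamma_j|\le\Lambda,
\]
where the $\phi_j$ are $k$-producible unit vectors, possibly for different groupings. The name follows the stabilizer extent~\cite{Extent}. A $k$-producible batch has $k$-extent at most $1$.

The QGA of~\cite{SDP} samples its circuits, averages the decoded outcomes, and evaluates $f$ at the average. The sampling belongs to step~1, and the evaluation is at a definite point. Its batches are therefore $0$-producible, whatever gates or entanglement the circuits contain.

Averaging also affects how the simulations should be read. Suppose an individual starts maximally entangled with a partner and its circuit acts on it alone. Its reduced state then stays maximally mixed, so its expected decoded output is the centre of the domain for every circuit. For the Rastrigin function the centre is the minimizer. A gain on that benchmark may thus reflect centre bias~\cite{Kudela}. In our test functions the minimizer is placed at random.

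\subsection{Initialization of the Population}

We now describe our algorithm. In each generation it prepares a cluster of $k+1$ individuals in the GHZ state
\begin{equation}\label{eq:ghz}
2^{-r/2}\sum_{x\in\{0,1\}^r}\ket{c(1,x)}\otimes\cdots\otimes\ket{c(k+1,x)} .
\end{equation}
This takes $r$ Hadamard gates on the first address, CNOT gates to copy it, and $X$ gates to set the niches. For $k=0$ the cluster is one individual in superposition. For $k=1$ it is a pair with maximally entangled addresses.

From then on the individuals do not interact. Each applies the fitness gate $\ket{\xi}\mapsto e^{\mathrm{i}\pi f(\xi)}\ket{\xi}$, applies Hadamard gates to its address, and measures the address. Let $y\in\{0,1\}^r$ be the XOR of the $k+1$ outcomes.

\subsection{Selection and Crossover}

The algorithm keeps a pool of $r$-bit genotypes, initially the $r$ unit vectors. A genotype $a$ \emph{passes} the current generation if $a\cdot y=0$ modulo $2$. Passing genotypes survive unchanged. If some genotypes fail, one of them, $a^*$, is chosen. Every other failing genotype $a$ is replaced by the offspring $a\oplus a^*$, and $a^*$ is discarded. This is Gaussian elimination written as selection and crossover.

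\subsection{Termination Criteria}

The algorithm stops after $3r$ generations. It takes the first $\ell$ bits $u$ of a remaining genotype and outputs the point
\[
\xi_u=c(0,u\,0^{r-\ell}).
\]
It uses $3(k+1)r$ evaluations, and all its batches are $(k+1)$-producible.

\section{Results}\label{sec:results}

Like the Rastrigin function, our test functions have a lattice of local minima. Let
\[
\mathcal C=\{1,\dots,k+1\}\times\{0,1\}^r
\]
be the set of \emph{cells}. Given $u\in\{0,1\}^\ell$ and a table $g:\mathcal C\to\{0,1\}$, assign heights to the grid points by
\[
h(\xi_u)=0,\qquad h(c(i,x))=1+g(i,x)\ \text{ for }(i,x)\in\mathcal C,\qquad h=1\ \text{ elsewhere}.
\]
Let $\beta(\xi)=\exp\bigl(1-1/(1-9|\xi|^2)\bigr)$ for $|\xi|<1/3$ and $\beta(\xi)=0$ otherwise, and define
\begin{equation}\label{eq:f}
f_{u,g}(\xi)=3-\sum_{c\in\Gamma}\bigl(3-h(c)\bigr)\,\beta(\xi-c).
\end{equation}
The open ball of radius $1/3$ around a grid point is its \emph{well}. The wells are disjoint, so $f_{u,g}$ is smooth and Lipschitz with an absolute constant. Each $c\in\Gamma$ is a strict local minimum of value $h(c)$. The global minimizer is $\xi_u$, and $f_{u,g}\ge1$ outside its well.

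The heights of the other wells encode $u$. Put
\[
F(x)=g(1,x)\oplus\cdots\oplus g(k+1,x).
\]
The family $\mathcal F_{k,\ell}$ consists of those $f_{u,g}$ for which some string $s=(u,v,1)$, with $v\in\{0,1\}^{6\ell}$, satisfies
\begin{align}
&F(x\oplus s)=F(x)\quad\text{for all }x,\label{eq:period}\\
&\Pr_x[F(x\oplus a)\ne F(x)]\ge\tfrac14\quad\text{for all }a\notin\{0,s\}.\label{eq:gap}
\end{align}

\begin{theorem}\label{thm:main}
Let $k\ge0$ and $\ell\ge1$.
\begin{itemize}
\item[(a)] For every $f\in\mathcal F_{k,\ell}$, the QGA of Section~\ref{sec:model} outputs the global minimizer with probability at least $1-(27/32)^r>2/3$, using $3(k+1)(7\ell+1)$ evaluations.
\item[(b)] Consider any algorithm that uses $N\ge1$ evaluations and whose batches all have $k$-extent at most $2^\ell$. For a uniformly random $f\in\mathcal F_{k,\ell}$, it outputs a point $\xi$ with $f(\xi)<1$ with probability at most $165\,N/2^\ell$.
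\end{itemize}
\end{theorem}

Part (b) is optimal up to the constant, because a classical algorithm can try $N$ of the $2^\ell$ points $\xi_u$. On this family, clusters of at most $k$ individuals therefore save at most a constant factor over classical search. The proofs are in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\subsection{Effect of Superposition}

\begin{corollary}
On $\mathcal F_{0,\ell}$, unentangled individuals with $7\ell+1$ Hadamard gates before the fitness gate find the minimizer with $O(\ell)$ evaluations. Independent individuals built from the gate set
\[
\{I,X,Y,Z,H,S,S^\dagger,T,T^\dagger,\mathrm{CNOT},\mathrm{SWAP},\mathrm{Toffoli},\mathrm{Fredkin}\}
\]
of~\cite{SDP}, with at most $2\ell$ Hadamard gates before the fitness gate, need $\Omega(2^\ell)$ evaluations. So does every QGA that evaluates $f$ only at classically specified points.
\end{corollary}

\begin{proof}
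The first claim is Theorem~\ref{thm:main}(a). Every listed gate except $H$ maps basis states to basis states, up to a phase. With $2\ell$ Hadamard gates the state has at most $2^{2\ell}$ nonzero amplitudes, so its $0$-extent is at most $2^\ell$ by Cauchy--Schwarz. Classically specified points give $0$-producible batches. Apply Theorem~\ref{thm:main}(b).
\end{proof}

\subsection{Effect of Entanglement}

The next statement compares the two populations studied in~\cite{SDP}, both of which may use superposition.

\begin{corollary}
On $\mathcal F_{1,\ell}$, pairs of individuals sharing $7\ell+1$ Bell pairs find the minimizer with $O(\ell)$ evaluations. Unentangled individuals with arbitrary circuits need $\Omega(2^\ell)$ evaluations. So do independent pairs that share at most $2\ell$ Bell pairs and then run arbitrary local circuits.
\end{corollary}

\begin{proof}
The state of such a pair has Schmidt rank at most $2^{2\ell}$. Its Schmidt coefficients sum to at most $2^\ell$, which bounds its $1$-extent. Apply Theorem~\ref{thm:main} with $k=1$.
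\end{proof}

Beyond pairs, the whole hierarchy can be displayed on one function. The cluster size then determines the best fitness that can be reached efficiently.

\begin{corollary}\label{cor:stairs}
Let $J\ge1$ and $mn\ge r+2\lceil\log_2(J+1)\rceil$. There is a distribution on smooth functions on $\Omega$ such that, for every $0\le k\le J$:
\begin{itemize}
\item[(a)] a QGA with $k$-producible batches reaches the value $1-k$ with probability at least $2/3$, using $3kr$ evaluations;
\item[(b)] any algorithm with $k$-producible batches and $N\ge1$ evaluations reaches a value below $1-k$ with probability at most $165\,(J-k)N/2^\ell$.
\end{itemize}
\end{corollary}

The proof follows that of Theorem~\ref{thm:main}, at the end of this section.

\subsection{Convergence of the Entangled Population}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We have $e^{\mathrm{i}\pi f(c(i,x))}=-(-1)^{g(i,x)}$. Up to a global sign, the fitness gates therefore multiply the term $x$ of~\eqref{eq:ghz} by $(-1)^{F(x)}$. After the Hadamard gates, an outcome $(y_1,\dots,y_{k+1})$ with XOR $y$ has amplitude
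\[
\pm\,2^{-r(k+2)/2}\sum_x(-1)^{F(x)+x\cdot y}.
\]
There are $2^{rk}$ outcomes with XOR $y$. Hence $y$ has probability $\widehat F(y)^2$, where $\widehat F(y)=\E_x(-1)^{F(x)+x\cdot y}$. The identity $\sum_y\widehat F(y)^2(-1)^{a\cdot y}=\E_x(-1)^{F(x)+F(x\oplus a)}$ gives
\[
\Pr[a\cdot y=1]=\Pr_x[F(x\oplus a)\ne F(x)].
\]
By~\eqref{eq:period} and~\eqref{eq:gap}, this is $0$ for $a=s$ and at least $1/4$ for $a\notin\{0,s\}$.

By induction, the pool is a basis of the space of strings orthogonal to all $y$ seen so far. This space always contains $s$. The generations are independent, so after $3r$ of them it contains another nonzero string with probability at most $2^r(3/4)^{3r}=(27/32)^r$. This is less than $1/3$ because $r\ge8$. Otherwise the pool is $\{s\}$ and the output is $\xi_u$.
\end{proof}

\subsection{Lower Bound for Smaller Clusters}\label{sec:lower}

The proof has two parts. We first show that the period $s$ gives the algorithm almost no help, compared with a uniformly random table $g$. We then show that with a random table it must search for $u$ exhaustively.

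Fix an algorithm as in Theorem~\ref{thm:main}(b) and put $\Lambda=2^\ell$. We may assume $N\le2^\ell$. The algorithm can be run on any function, and we may require the budget and the extent bound on all histories. By merging empty rounds and padding, we may assume that there are exactly $N$ rounds. Let $\tau_t$ be the history after step~1 of round $t$; it determines the first $t$ batches.

We purify all operations, so that each measurement outcome has a single Kraus operator. The state is then a unit vector with one orthogonal component for each history. The squared norm of a component is the probability of that history.

\paragraph{Query weights.}
The \emph{block} of an address $x$ is $B_x=\{1,\dots,k+1\}\times\{x\}$. For a list of positions $z$, let $Z\subseteq\mathcal C$ be the set of cells $(i,x)$ such that some $z_j$ lies in the well of $c(i,x)$. The values $f_{u,g}(z_j)$ depend on $g$ only through $g|_Z$. With $z$ distributed as in a measurement of $\psi_\tau$, define
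\[
w_x(\tau)=\Pr[Z\cap B_x\neq\emptyset],\qquad p_x(\tau)=\Pr[B_x\subseteq Z].
\]
The following lemma is the only place where the limit on entanglement is used.

\begin{lemma}\label{lem:cover}
For every batch, $\sum_x w_x\le P_\tau$ and $\sum_x\sqrt{p_x}\le\Lambda P_\tau$.
\end{lemma}

\begin{proof}
The first bound holds because $|Z|\le P_\tau$. The number $\sqrt{p_x}$ is the norm of a projection of $\psi_\tau$. By the triangle inequality, it suffices to prove $\sum_x\sqrt{p_x}\le P_\tau$ for a $k$-producible state.

If $k=0$, then $Z$ is deterministic and contains at most $P_\tau$ blocks. If $k\ge1$, let $\alpha_{j,x}$ be the probability that group $j$ meets $B_x$. Covering $B_x$ takes $k+1$ individuals, so at least two groups must meet it. The groups are independent, and hence
\[
p_x\le\sum_{j<j'}\alpha_{j,x}\alpha_{j',x}\le\Bigl(\sum_j\alpha_{j,x}\Bigr)^2 .
\]
Finally, $\sum_{x,j}\alpha_{j,x}\le P_\tau$.
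\end{proof}

Define the cumulative weights
\begin{equation}\label{eq:W}
W_x(\tau_t)=\sum_{j\le t}\Bigl(w_x(\tau_j)+\sqrt{p_x(\tau_j)}\Bigr),
\qquad\text{so that}\qquad \sum_xW_x(\tau_t)\le2\Lambda N .
\end{equation}

\paragraph{Fourier expansion in the table.}
Fix $u$. We regard the state of the algorithm on $f_{u,g}$ as a vector-valued function of $g$, and expand it as
\[
\Psi(g)=\sum_{D\subseteq\mathcal C}\chi_D(g)\,\widehat\Psi(D),\qquad \chi_D(g)=(-1)^{\sum_{c\in D}g(c)} .
\]
Norms are taken for uniform $g$, so $\|\Psi\|^2=\E_g\|\Psi(g)\|^2=\sum_D\|\widehat\Psi(D)\|^2$. The squared norms of the components define a joint probability law for $D$, the history, and the positions $z$ of the current batch. This law does not involve $v$.

Let $\Psi_t$ be the state after round $t$. Let $A_t$ be the isometry of steps~1 and~2, and $O_t$ the fitness gate. Then
\[
\Theta_t=A_t\Psi_{t-1},\qquad \Psi_t=O_t\Theta_t .
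\]
The initial state $\Psi_0$ does not depend on $g$, so it has $D=\emptyset$. We use two facts.
\begin{itemize}
\item[(F1)] $A_t$ does not depend on $g$, so it preserves the joint law of $(\tau_{t-1},D)$. Since the batch is new, in $\Theta_t$ the positions $z$ are independent of $D$ given $\tau_t$.
\item[(F2)] For fixed $(\tau_t,z)$, the gate $O_t$ multiplies by a unitary that depends only on $g|_Z$. It therefore changes $D$ only inside $Z$ and preserves the joint law of $(\tau_t,z,D\setminus Z)$. In particular it preserves the law of $(\tau_t,D\cup Z)$.
\end{itemize}
It follows that, with probability one, $|D\cup Z|\le N$ and $W_x>0$ for every block that meets $D\cup Z$.

Define the potential
\[
\Phi(\tau,D)=\sum_{x:\,B_x\subseteq D}\frac1{W_x(\tau)} .
\]
It is large when $D$ contains a whole block that has received little weight.

\begin{lemma}\label{lem:pot}
Let $\varphi_t$ be the mean of $\Phi(\tau_t,D)$ in $\Psi_t$, and $\varphi_t'$ the mean of $\Phi(\tau_t,D\cup Z)$ in $\Theta_t$. Then $\varphi_t\le\varphi'_t\le N(N+\Lambda)$ for $1\le t\le N$.
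\end{lemma}

\begin{proof}
The first inequality follows from (F2), because $\Phi$ is increasing in $D$.

If $B_x\subseteq D\cup Z$, then either $B_x\subseteq D$, or both $D$ and $Z$ meet $B_x$, or $B_x\subseteq Z$. Condition on $(\tau_t,D)$ and use (F1). The weights only grow with time, so the conditional mean of $\Phi(\tau_t,D\cup Z)$ is at most
\[
\Phi(\tau_{t-1},D)+\sum_{x:\,B_x\cap D\ne\emptyset}\frac{w_x(\tau_t)}{W_x(\tau_t)}+\sum_{x}\frac{p_x(\tau_t)}{W_x(\tau_t)},
\]
where terms with numerator zero are omitted. The first sum is at most $N$, since $W_x\ge w_x$ and $|D|\le N$. The second is at most $\Lambda P_{\tau_t}$, by $W_x\ge\sqrt{p_x}$ and Lemma~\ref{lem:cover}. Hence
\[
\varphi'_t\le\varphi_{t-1}+N+\Lambda\,\E P_{\tau_t}.
\]
Now use $\varphi_0=0$ and $\sum_t\E P_{\tau_t}\le N$.
\end{proof}

\paragraph{Imposing the period.}
For $s=(u,v,1)$, let $C_s$ be the linear space of tables that satisfy~\eqref{eq:period}. It is defined by the equations $\chi_{B_x\cup B_{x\oplus s}}(g)=1$. Consequently, the restrictions of $\chi_D$ and $\chi_{D'}$ to $C_s$ are orthogonal unless the symmetric difference $D\triangle D'$ is a union of sets $B_x\cup B_{x\oplus s}$.

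Let $R$ restrict a function of $g$ to $C_s$, where norms are taken for the uniform distribution on $C_s$. The maps $A_t$ and $O_t$ act separately for each $g$. They therefore commute with $R$ and are isometries for both norms.

Call $D$ \emph{good for $\tau$} if, for every $x$:
\begin{itemize}
\item[(i)] $D$ does not meet both $B_x$ and $B_{x\oplus s}$;
\item[(ii)] if $B_x\subseteq D$, then $W_x(\tau)>W_{x\oplus s}(\tau)$.
\end{itemize}
Every subset of a good set is good.

\begin{lemma}\label{lem:iso}
If $D\ne D'$ are both good for $\tau$, then $\chi_D$ and $\chi_{D'}$ are orthogonal on $C_s$.
\end{lemma}

\begin{proof}
Otherwise $D\triangle D'\supseteq B_x\cup B_{x'}$ for some $x$ and $x'=x\oplus s$. By (i), $D$ misses one of these blocks, say $B_{x'}$. Then $B_{x'}\subseteq D'$. By (i) again, $D'$ misses $B_x$, so $B_x\subseteq D$. Now (ii) gives both $W_{x'}>W_x$ and $W_x>W_{x'}$, a contradiction.
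\end{proof}

Let $\pi(u)$ be the probability that the output lies in the well of $\xi_u$ when $g$ is uniform over all tables. Let $\pi(u,v)$ be the same probability when $g$ is uniform on $C_s$.

\begin{lemma}\label{lem:period}
For every $u$, we have $\E_v\,\pi(u,v)\le2\pi(u)+80N/2^\ell$.
\end{lemma}

\begin{proof}
Fix $v$. We use three commuting projectors, each of which selects components by their labels:
\begin{itemize}
\item $\Pi_t$ keeps those in which $D$ is good for $\tau_t$;
\item $\Pi_t^-$ keeps those in which $D$ is good for $\tau_{t-1}$;
\item $\Sigma_t$ keeps those in which $D$ is good for $\tau_{t-1}$ and $D\cup Z$ is good for $\tau_t$.
\end{itemize}
By Lemma~\ref{lem:iso}, $R$ is isometric on the ranges of $\Pi_t$ and $\Pi_t^-$. We also have
\[
\Sigma_t\le\Pi_t^-,\qquad \Pi_t^-A_t=A_t\Pi_{t-1},\qquad (1-\Pi_t)O_t\Sigma_t=0 .
\]
The last identity follows from (F2), because subsets of good sets are good.

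Put $e_t=R(1-\Pi_t)\Psi_t$ and $\eta_t=\|(1-\Sigma_t)\Theta_t\|$. Then $e_0=0$, and
\begin{align*}
e_t&=R(1-\Pi_t)O_t(1-\Sigma_t)\Theta_t\\
&=O_tR(1-\Pi_t^-)\Theta_t+O_tR(\Pi_t^--\Sigma_t)\Theta_t-R\Pi_tO_t(1-\Sigma_t)\Theta_t .
\end{align*}
The first term equals $O_tA_te_{t-1}$. In the other two, $R$ acts on a subspace where it is isometric, so each has norm at most $\eta_t$. Therefore
\begin{equation}\label{eq:err}
\|e_N\|\le2\sum_{t=1}^N\eta_t .
\end{equation}

Next we average over $v$. Any prescribed string equals $s$ with probability at most $2^{-6\ell}$. Fix a history $\tau$ and a set $D_0$ of at most $N$ cells. At most $N^2/2$ values of $s$ make $D_0$ violate (i). For each $x$, by~\eqref{eq:W}, at most $2\Lambda N/W_x$ addresses $x'$ have $W_{x'}\ge W_x$. Hence
\[
\Pr_v[D_0\text{ is not good for }\tau]\le2^{-6\ell}\Bigl(\tfrac12N^2+2\Lambda N\,\Phi(\tau,D_0)\Bigr).
\]
The law of $(\tau_t,D,z)$ in $\Theta_t$ does not depend on $v$. Apply the last bound to $(\tau_{t-1},D)$ and to $(\tau_t,D\cup Z)$. By (F1) and Lemma~\ref{lem:pot},
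\[
\E_v\,\eta_t^2\le2^{-6\ell}\bigl(N^2+2\Lambda N(\varphi_{t-1}+\varphi'_t)\bigr)\le5\cdot2^{-6\ell}\Lambda N^2(N+\Lambda).
\]
Using~\eqref{eq:err}, Cauchy--Schwarz and $N\le\Lambda=2^\ell$, we obtain
\begin{equation}\label{eq:err2}
\E_v\|e_N\|^2\le20\cdot2^{-6\ell}\Lambda N^4(N+\Lambda)\le40N/2^\ell .
\end{equation}

Finally, let $M$ perform the last measurement and keep the outcomes whose output lies in the well of $\xi_u$. It is a contraction that does not depend on $g$. It preserves the labels $(\tau_N,D)$, so it commutes with $\Pi_N$ as well as with $R$. Thus
\[
\sqrt{\pi(u,v)}=\|MR\Psi_N\|\le\|R\Pi_NM\Psi_N\|+\|e_N\|\le\sqrt{\pi(u)}+\|e_N\| .
\]
Squaring and applying~\eqref{eq:err2} proves the lemma.
\end{proof}

\paragraph{Search without the period.}
It remains to bound $\pi(u)$. The usual hybrid argument~\cite{BBBV} gives $O(N^2/2^\ell)$. Bounds linear in $N$ are known when all registers are measured after each query~\cite{SZ,AGK}. We need a linear bound in the presence of the archive.

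\begin{lemma}\label{lem:needle}
$\E_u\,\pi(u)\le(32N+2)/2^\ell$.
\end{lemma}

\begin{proof}
We prove the bound for each fixed $g$. Let $f_0$ be given by~\eqref{eq:f} with height $1$ at all the points $\xi_u$. Fix $u$. Let $a_\tau$ and $b_\tau$ be the components of history $\tau$ in the runs on $f_0$ and $f_{u,g}$, and put $d_\tau=\|a_\tau-b_\tau\|$.

Let $q_u(\tau)$ be the probability that some individual of the batch $\psi_\tau$ lies in the well of $\xi_u$. Then $\sum_uq_u(\tau)\le P_\tau$. Let $\lambda_\tau$ be the product of the factors $(1+4q_u)^{-1}$ over the batches evaluated so far, and define
\[
\Delta=\sum_\tau\Bigl(\lambda_\tau d_\tau^2+\tfrac14(1-\lambda_\tau)\|b_\tau\|^2\Bigr).
\]
Initially $\Delta=0$. Measurements and preparations leave $\Delta$ unchanged.

Consider one evaluation and drop the indices. The gates~\eqref{eq:gate} for the two functions agree except on a part of the batch of squared norm $q$. The two evaluated batch states therefore have an inner product $\gamma$ with $|1-\gamma|\le2q$. These states are tensored onto $a$ and $b$, so the new distance $d'$ satisfies
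\[
d'^2\le d^2+4q\|a\|\|b\|\le d^2+4q\|a\|(\|a\|+d)\le(1+2q)d^2+6q\|a\|^2 .
\]
The new factor is $\lambda'=\lambda/(1+4q)$. The contribution of this history to $\Delta$ thus increases by at most
\[
\lambda'q\bigl(-2d^2+6\|a\|^2+\|b\|^2\bigr)\le8q\|a\|^2,
\]
where we used $\|b\|^2\le2\|a\|^2+2d^2$. At the end of the run, $\Delta\le8\sum_t\E_0\,q_u(\tau_t)$, where $\E_0$ refers to the run on $f_0$.

For each final history,
\[
\|b_\tau\|^2\le(1-\lambda_\tau)\|b_\tau\|^2+2\lambda_\tau d_\tau^2+2\|a_\tau\|^2 .
\]
Sum this over the histories whose output lies in the well of $\xi_u$. The success probability on $f_{u,g}$ is at most
\[
4\Delta+2\,{\Pr}_0[\text{the output lies in the well of }\xi_u].
\]
The run on $f_0$ does not depend on $u$, and the wells are disjoint. The sum of these bounds over $u$ is therefore at most $32N+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $u$ and $v$ uniformly, and then $g$ uniformly from $C_s$. By Lemmas~\ref{lem:period} and~\ref{lem:needle}, the algorithm succeeds with probability at most
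\[
\frac{2(32N+2)+80N}{2^\ell}\le\frac{148N}{2^\ell}.
\]

Here $F$ is a uniformly random function with period $s$. For $a\notin\{0,s\}$, the bit $F(x)\oplus F(x\oplus a)$ is constant on each of the $2^{r-2}$ cosets of $\{0,s,a,s\oplus a\}$. These bits are independent and uniform. By Hoeffding's inequality and a union bound over $a$, condition~\eqref{eq:gap} fails with probability at most $2^r\exp(-2^{r-5})$. This is less than $0.1$ for $r\ge8$.

Conditioning on~\eqref{eq:gap} makes $f_{u,g}$ uniform on $\mathcal F_{k,\ell}$. The conditional success probability is at most $148N/(0.9\cdot2^\ell)\le165N/2^\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stairs}]
For $j=0,\dots,J-1$, draw independent uniform members of $\mathcal F_{j,\ell}$. Place their wells on disjoint sets of grid points, using a prefix that records $j$. Give the special well of level $j$ the height $-j$ in place of $0$, and give unused grid points the height $1$. Define $f$ by~\eqref{eq:f}.

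For $k=0$, the algorithm outputs any point known to have height $1$. For $k\ge1$, Theorem~\ref{thm:main}(a), applied to level $k-1$, reaches the value $1-k$.

A value below $1-k$ occurs only in the special well of some level $j\ge k$. Fix such a $j$ and all the other levels. The batches are $j$-producible. The proof of Theorem~\ref{thm:main}(b) uses only the following property of $f$: its value at a point depends on $g$ through the cell of that point, and on $u$ through whether the point lies in the well of $\xi_u$. This still holds for level $j$, so its special well is found with probability at most $165N/2^\ell$. Sum over $j\ge k$.
\end{proof}

\section{Conclusion}\label{sec:conc}

The advantages of superposition and pairwise entanglement observed in~\cite{SDP} have provable exponential counterparts once fitness is evaluated inside the circuits. The same holds for every larger cluster size. On the functions $\mathcal F_{k,\ell}$, clusters of $k+1$ individuals need $O((k+1)\ell)$ evaluations, using only $H$, $X$, CNOT and fitness gates. Smaller clusters need $\Theta(2^\ell)$, even with an unlimited quantum archive and arbitrary joint measurements.

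These are black-box results for constructed functions and noiseless circuits. It remains open whether a comparable gap occurs for shifted or rotated standard benchmarks, and whether mutation of circuits can discover the useful GHZ clusters without being given them. Our bound also concerns disjoint clusters. It does not settle networks in which each individual shares many Bell pairs with several partners; the corresponding question in communication complexity is raised in~\cite{CBW}.

\end{document}
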